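# Splitting of quaternionic root spheres: a short proof by counting monomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Laniewski proved that a non-degenerate sphere of roots of a quaternionic polynomial splits, under a small non-degenerate perturbation of degree $D$, into at most $2(D^2+D+1)$ simple roots with signed count $\pm2$, and that this bound is sharp. We give a short, self-contained proof. A rescaling replaces the Lyapunov–Schmidt reduction, and a count of monomials replaces the Chern class computation. The same argument shows that the largest number of simple roots of $q^d$ plus terms of lower degree is exactly $d^2(d^2-2d+2)$, which settles a question left open in that paper.

## 1. Statements and previous work

Write $\mathbb H=\mathbb R\oplus\mathbb R^3$, and let $S^2$ be the unit sphere of $\mathbb R^3=\operatorname{Im}\mathbb H$. Two-sided quaternionic polynomials are the same as real polynomial maps $\mathbb H\to\mathbb H$. Degree always means degree in the four real coordinates. A zero of a map is *simple* if the derivative there is invertible. Its *sign*, or local degree, is the sign of the Jacobian determinant.

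Call a smooth map $F:\mathbb H\to\mathbb H$ a *slice map* if there are real functions $A,B$ with
$$F(x+yJ)=A(x,y)+B(x,y)J\qquad(x\in\mathbb R,\ y>0,\ J\in S^2).$$
A zero $(x_0,y_0)$ of $(A,B)$ with $y_0>0$ gives a sphere of roots $\Sigma=x_0+y_0S^2$. We call $\Sigma$ *normally non-degenerate of sign $s$* if this planar zero is simple of sign $s$. An *isolating neighbourhood* is a bounded open set $U\supset\Sigma$ whose closure misses $\mathbb R$ and contains no other roots of $F$. Every small tube around a normally non-degenerate sphere is one.

For $J\in S^2$ there is an orthogonal decomposition $\mathbb H=\mathbb C_J\oplus T_J$, where $\mathbb C_J=\mathbb R+\mathbb RJ$ and $T_J=T_JS^2$. The *reduced field* of a smooth map $H:\mathbb H\to\mathbb H$ on $\Sigma$ is the tangent field
$$V(J)=\text{the }T_J\text{-component of }H(x_0+y_0J).$$
At a zero $J$, the derivative $V'(J)$ maps $T_J$ to itself. The zero is *non-degenerate* if this map is invertible, and its *index* is then $\operatorname{sgn}\det V'(J)$.

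**Theorem 1 (splitting).** *Let $\Sigma$ be a normally non-degenerate sphere of sign $s$ for a slice map $F$, and let $U$ be an isolating neighbourhood. Let $H$ be a smooth map whose reduced field $V$ has only non-degenerate zeros. For all sufficiently small $\varepsilon\ne0$, the following hold.*

*(a) The roots of $F+\varepsilon H$ in $U$ are simple and correspond bijectively to the zeros of $V$. The root corresponding to $J$ has sign $s\cdot\operatorname{ind}_JV$.*

*(b) Their signs add up to $2s$. Their number is positive and even.*

*(c) If $H$ is a polynomial of degree at most $D$, where $D\ge1$, their number is at most $2(D^2+D+1)$.*

*Moreover:*

*(d) For every $\Sigma$ and every $D\ge1$, the hypothesis on $V$ holds and the bound is attained for*
$$H(q)=\nabla W(\operatorname{Im}q),\qquad W(v)=\prod_{k=0}^{D}(v_1+kv_2+k^2v_3).$$

Laniewski's main splitting theorem [L] is the case $F=P_{d,\phi}-a$, where $a$ is real, $d$ is even, $\phi\in\mathbb R[t]$ and
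$$P_{d,\phi}(q)=q^d+\phi(|q|^d).$$
On $\mathbb C_J$ this map is $q\mapsto w=q^d$ followed by $w\mapsto w+\phi(|w|)$. Its planar Jacobian determinant is therefore
$$d^2|q|^{2d-2}\Bigl(1+\phi'(t)\,\frac{\operatorname{Re}w}{t}\Bigr),\qquad t=|w|.\tag{1}$$
On $\Sigma$ we have $w=\sigma t_0$ with $\sigma=\pm1$. So $s$ is the sign of $\kappa=1+\sigma\phi'(t_0)$, as in [L].

The method also gives a new result.

**Theorem 2 (one leading word).** *Let $d\ge2$. A polynomial map $q^d+L(q)$ with $\deg L<d$ has at most*
$$M_d=d^2(d^2-2d+2)$$
*simple roots. Some such map has exactly $M_d$ roots, all simple.*

**Previous work.** The only earlier proof of the splitting theorem that I know is the one in [L].

- For (a), it uses a Lyapunov–Schmidt reduction, a second persistence argument on the sphere, and a Schur complement in moving frames.
- For (b), it uses the Poincaré–Hopf theorem.
- For (c), it compactifies the complex sphere, constructs a rank-two bundle, computes its top Chern class and applies generic transversality.
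- For (d), it cites the eigenvector count of Cartwright and Sturmfels [CS] and an existence theorem of Kozhasov [K].

The count in [CS] also has a proof by Bézout's theorem, but it concerns homogeneous maps, whereas (c) allows mixed degrees. Nie and Ranestad [NR] count critical points of inhomogeneous polynomials by intersection theory. Abo, Seigal and Sturmfels [ASS, §6] used products of linear forms to make all eigenvectors of a ternary form real.

The maps in Theorem 2 always have a root, by Eilenberg and Niven [EN]. For even $d$, the maximum number of simple roots is placed in [L] between $d(d-1)(d^2-2d+3)$ and $d^4$. It is shown there to be $8$ for $d=2$, and is left open for even $d\geq4$. For $d=4$ the known range was $132$ to $256$, and the answer is $160$.

**What is new.** We prove (a) by one rescaling and one use of the implicit function theorem. We prove (c) by a dimension count over $\mathbb R$, with no compactification, no intersection theory and no use of Bézout's theorem. Theorem 2 is new for $d\ge3$.

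Bounding simple solutions through an algebraic dependence is an idea from Wooley's proof of a Bézout inequality [W]. That inequality would give $2D^3$ here, for $D\ge2$. The new step is to count in a smaller ring, which gives the sharp number. In (d) we use the construction of [ASS] and verify it in full.

Section 2 contains the whole proof of Theorem 1, and Section 3 proves Theorem 2. Section 4 derives the remaining assertions of the three main theorems in the introduction of [L]. No result from the cited papers is used.

## 2. Proof of Theorem 1

We use the implicit function theorem in the following familiar form.

**Persistence.** Let a smooth map $G_t$ depend smoothly on parameters $t$. For small $t$, each simple zero of $G_0$ continues to a simple zero of $G_t$ of the same sign. If all zeros of $G_0$ in a compact set are simple and interior, then for small $t$ their continuations are the only zeros of $G_t$ in that set.

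The last statement holds because $|G_0|$ has a positive minimum outside small neighbourhoods of its zeros.

### (a) The correspondence

At $q=x+yJ$ with $y>0$, write $H=H^\parallel+H^\perp$ according to $\mathbb H=\mathbb C_J\oplus T_J$. Put
$$G_\varepsilon=F+\varepsilon H^\parallel+H^\perp .$$
Let $S_\varepsilon(q)$ be the linear map equal to the identity on $\mathbb C_J$ and to multiplication by $\varepsilon$ on $T_J$. Since $F(q)\in\mathbb C_J$,
$$F+\varepsilon H=S_\varepsilon G_\varepsilon,\qquad \det S_\varepsilon=\varepsilon^2 .$$
For $\varepsilon\neq0$, the maps $F+\varepsilon H$ and $G_\varepsilon$ thus have the same zeros in $\overline U$. At those zeros their Jacobian determinants differ by the positive factor $\varepsilon^2$.

The two terms of $G_0=F+H^\perp$ are orthogonal. Hence the zeros of $G_0$ in $\overline U$ are exactly the points $x_0+y_0J$ with $V(J)=0$. Fix such a point. On the half-plane $\{x+yJ:y>0\}$, the $\mathbb C_J$-component of $G_0$ is $A+BJ$. On $\Sigma$ we have $G_0(x_0+y_0I)=V(I)$ for all $I\in S^2$. So, with respect to $\mathbb C_J\oplus T_J$,
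$$G_0'=\begin{pmatrix}(A,B)'(x_0,y_0)&0\\ *&y_0^{-1}V'(J)\end{pmatrix}.$$
This zero of $G_0$ is therefore simple, of sign $s\cdot\operatorname{ind}_JV$. Persistence for $G_\varepsilon$ on $\overline U$ proves (a).

### (b) The signed count

The indices of $V$ add up to $2$. This is the Poincaré–Hopf theorem for $S^2$, and we recall its classical proof. Choose a stereographic coordinate $\zeta$ with $V\neq0$ at $\zeta=\infty$. In the coordinate $1/\zeta$, the field has a value $c\ne0$ at that point. In the coordinate $\zeta$ it is therefore $-(c+o(1))\zeta^2$ as $\zeta\to\infty$. Its winding number on a large circle is $2$, and this winding number is the sum of the indices.

Each index is $\pm1$, so (b) follows from (a).

### (c) The upper bound

**Lemma.** *Let $g:\mathbb R^n\to\mathbb R$ and $f:\mathbb R^n\to\mathbb R^n$ be polynomial, of degrees at most $e$ and $D$, where $e,D\ge1$. Then the map*
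$$\Phi(z,\mu)=\bigl(g(z),\ f(z)-\mu z\bigr),\qquad (z,\mu)\in\mathbb R^{n}\times\mathbb R,$$
*has at most $M=e(1+D+\dots+D^{n-1})$ simple zeros.*

*Proof.* Put $\nu_T=T^{n+1}/(n+1)!$. Given $n+1$ variables of positive weights $c_0,\dots,c_n$, the number of monomials of weight at most $T$ is asymptotic to $\nu_T/(c_0\cdots c_n)$ as $T\to\infty$. This is the count of lattice points in a simplex by its volume.

The variable $\mu$ enters $\Phi$ only through the products $w_i=\mu z_i$. Give $z_i$ weight $1$ and $w_i$ weight $D$. Let $E_T\subset\mathbb R[z,\mu]$ be the span of the monomials in $z_1,\dots,z_n,w_1,\dots,w_n$ of weight at most $T$.

Such a monomial equals $\mu^kz_{i_1}\cdots z_{i_r}$ with $i_1\le\dots\le i_r$ and $k\le r$. Attach the $k$ factors $\mu$ to the first $k$ factors $z$. This rewrites it, without changing its weight, as a monomial in the $n+1$ variables
$$w_1,\dots,w_i,\ z_i,\dots,z_n$$
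for some $i\in\{1,\dots,n\}$. The weights of these variables have product $D^i$. Therefore
$$\dim E_T\le\Bigl(\sum_{i=1}^nD^{-i}+o(1)\Bigr)\nu_T=\frac{M+o(1)}{eD^n}\,\nu_T .\tag{2}$$

Now take $N$ distinct simple zeros of $\Phi$. Each has $z\ne0$, because $\partial_\mu\Phi=(0,-z)$. So $z$ determines $\mu$, and some linear form $u(z)$ takes $N$ distinct values at these zeros.

The components of $\Phi$ satisfy $\Phi_0\in E_e$ and $\Phi_1,\dots,\Phi_n\in E_D$. Hence $E_{T+M}$ contains all the products
$$\Phi_0^{\alpha_0}\cdots\Phi_n^{\alpha_n}u^j,\qquad e\alpha_0+D(\alpha_1+\dots+\alpha_n)\le T,\quad 0\le j\le M .$$
The number of index pairs $(\alpha,j)$ is
$$\frac{M+1+o(1)}{eD^n}\,\nu_T .$$
Since $\nu_{T+M}\sim\nu_T$, this exceeds $\dim E_{T+M}$ for large $T$, by (2). The products are then linearly dependent. Thus
$$\sum_{j=0}^MR_j(\Phi)\,u^j=0$$
identically, for some real polynomials $R_j$ in $n+1$ variables, not all zero.

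Choose $c\in\mathbb R^{n+1}$ close to $0$ with some $R_j(c)\ne0$. By persistence, the equation $\Phi=c$ has $N$ solutions with distinct values of $u$. These values are roots of the non-zero polynomial $\sum_{j=0}^MR_j(c)X^j$. Hence $N\le M$. ∎

Apply the lemma with $n=3$, $e=2$ and
$$g(z)=|z|^2-1,\qquad f(z)=\operatorname{Im}H(x_0+y_0z).$$
A zero $J$ of $V$ satisfies $f(J)=\mu J$ for a real $\mu$, so it gives a zero $(J,\mu)$ of $\Phi$. To see that this zero is simple, let $(\tau,\lambda)$ be in the kernel of $\Phi'$. Then
$$\tau\in T_J,\qquad f'(J)\tau-\mu\tau=\lambda J .$$
The $T_J$-component of the last equation is $V'(J)\tau=0$. So $\tau=0$, and then $\lambda=0$. Thus $V$ has at most $2(1+D+D^2)$ zeros, and (c) follows from (a).

### (d) Sharpness

Here $V$ is $y_0^D$ times the gradient of $W|_{S^2}$, so we count critical points. Put $\ell_k=v_1+kv_2+k^2v_3$. The $D+1$ great circles $\ell_k=0$ are distinct. By the Vandermonde determinant, no three of them meet.

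A point on exactly one circle is not critical. At each of the $D(D+1)$ crossing points, the two vanishing forms are local coordinates, and $W$ is their product times a non-vanishing function. These points are non-degenerate saddles, of index $-1$.

Let $J$ be a critical point with $W(J)\neq0$. For every unit vector $\tau\in T_J$, the Hessian of $W|_{S^2}$ satisfies
$$\frac{\operatorname{Hess}W(\tau,\tau)}{W(J)}=\frac{d^2}{dt^2}\Big|_{t=0}\log\bigl|W(J\cos t+\tau\sin t)\bigr|=-\sum_{k=0}^D\Bigl(1+\frac{\ell_k(\tau)^2}{\ell_k(J)^2}\Bigr)<0 .$$
So $J$ is a non-degenerate extremum, of index $+1$. All zeros of $V$ are thus non-degenerate. Their indices add up to $2$, so there are $D(D+1)+2$ extrema. The total is $2(D^2+D+1)$. This completes the proof of Theorem 1. ∎

## 3. Proof of Theorem 2

**Upper bound.** Write $q=x+v$ with $v\in\mathbb R^3$. Since $v^2=-|v|^2$, we have $\operatorname{Im}(q^d)=b(q)v$ for a real polynomial $b$ of degree $d-1$. The equation $q^d+L(q)=0$ reads
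$$g(q)=0,\qquad b(q)v+h(q)=0,$$
where $g$ is the real part, of degree $d$, and $h=\operatorname{Im}L$ has degree at most $d-1$. Introduce the unknown $\mu=-b(q)$. The system becomes
$$g(q)=0,\qquad \bigl(h(q),-b(q)\bigr)=\mu\,(v,1).$$
The last scalar equation merely defines $\mu$, so simple roots give simple solutions.

Any $N$ simple solutions persist when $(v,1)$ is replaced by $z=(v,1+\eta x)$ with small $\eta\ne0$. Now $z$ is an affine coordinate system on $\mathbb H$. The lemma with $n=4$, $e=d$ and $D=d-1$ gives
$$N\le d(1+D)(1+D^2)=d^2(d^2-2d+2).$$

**From planar zeros to quaternionic roots.** Call a pair of real polynomials $(A,B)$ *admissible* if $A$ is even in $y$, $B$ is odd in $y$, and $A+iB-(x+iy)^d$ has degree less than $d$. Substituting $y^2=|v|^2$ in $A+(B/y)v$ gives a slice map $F$ of the form $q^d$ plus lower terms.

Suppose all zeros of $(A,B)$ in $\mathbb R^2$ are simple, with $n_1$ off the axis $y=0$ and $n_0$ on it. The former give $n_1/2$ normally non-degenerate spheres. The latter give simple real roots, because there
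$$(A,B)'=\operatorname{diag}(A_x,B_y),\qquad F'=\operatorname{diag}(A_x,B_y,B_y,B_y).$$

Take $H$ from Theorem 1(d) with $D=d-1$. Since $|q^d|=|q|^d$, the roots of $F+\varepsilon H$ for $|\varepsilon|\le1$ lie in a fixed open ball. Apply Theorem 1 in small disjoint tubes around the spheres, and persistence on the rest of the closed ball. For small $\varepsilon\ne0$, the map $F+\varepsilon H$ has exactly
$$(d^2-d+1)\,n_1+n_0\tag{3}$$
roots, all simple. It still has the form $q^d$ plus lower terms.

**Construction.** Put
$$A_0=\operatorname{Re}(x+iy)^d,\qquad B=\operatorname{Im}(x-1+iy)^d .$$
Each is a product of $d$ affine factors defining distinct lines. The lines of $A_0$ pass through $(0,0)$, at angles that are odd multiples of $\pi/(2d)$. The lines of $B$ pass through $(1,0)$, at the even multiples, and one of them is the axis. The other $d-1$ lines of $B$ cross the lines of $A_0$ at $d(d-1)$ distinct points off the axis. These are simple zeros of $(A_0,B)$.

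For small $\delta>0$, set
$$A=A_0-x^d+\prod_{j=1}^d(x-j\delta).$$
The pair $(A,B)$ is admissible. The $d(d-1)$ simple zeros persist, and the points $(j\delta,0)$ are $d$ further simple zeros. There are no others, since $A$ has degree exactly $d$ on each of the $d$ lines of $B$. Now (3) equals
$$(d^2-d+1)\,d(d-1)+d=d^2(d^2-2d+2).\qquad ∎$$

## 4. The other main statements of [L]

### The count $d(d-1)(d^2-2d+3)$

The one-word theorem of [L] has two assertions. The sharp bound $8$ for $d=2$ is a case of Theorem 2. The other is that, *for even $d$, some map $q^d$ plus lower terms has exactly $d(d-1)(d^2-2d+3)$ roots, all simple.* A variant of the construction gives this exact number.

For $d=2m$ we have $A_0=\prod_{j=1}^m(x^2-c_jy^2)$ with all $c_j>0$, and $x-1$ divides $B$. For small $\delta>0$, take the admissible pair
$$\tilde A=(x^2-c_1y^2+\delta)\prod_{j=2}^m(x^2-c_jy^2-j\delta),\qquad \tilde B=\frac{xB}{x-1}.$$
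As before, each of the $d-2$ oblique lines of $\tilde B$ carries exactly $d$ zeros, all simple and off both coordinate axes. The line $x=0$ carries exactly the two zeros $y=\pm\sqrt{\delta/c_1}$. The line $y=0$ carries exactly the $d-2$ zeros $x=\pm\sqrt{j\delta}$, for $2\le j\le m$.

The zeros on the coordinate axes are simple too. Each lies on only one line of $\tilde B$ and is a simple root of the restriction of $\tilde A$ to that line. So (3) equals
$$(d^2-d+1)(d^2-2d+2)+d-2=d(d-1)(d^2-2d+3).$$

### The radial theorem

The proof of this statement in [L] is already elementary. We include it in condensed form for completeness and claim no novelty.

*Let $d\geq2$ be even and $\deg\phi=r\ge1$. Let $b=a+\rho I$ with $a\in\mathbb R$, $\rho>0$ and $I\in S^2$, and put $R(t)=(a-\phi(t))^2+\rho^2-t^2$. The solutions of $P_{d,\phi}(q)=b$ lie in $\mathbb C_I$, and exactly $d$ of them correspond to each positive root $t$ of $R$. They are simple exactly when $R'(t)\ne0$, and then have sign $-\operatorname{sgn}R'(t)$. There are at most $2dr$ solutions. For every $(d,r)$, this bound is attained with all solutions simple.*

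*Proof.* The equation says that $q^d=w:=b-\phi(t)$, where $t=|q|^d$. Since $\operatorname{Im}(q^d)$ is a real multiple of $\operatorname{Im}q$, every solution lies in $\mathbb C_I\setminus\mathbb R$. Taking norms gives $R(t)=0$. Conversely, if $t>0$ and $R(t)=0$, then $|w|=t$, and all $d$ roots of $q^d=w$ in $\mathbb C_I$ are solutions.

At a solution, the derivative preserves $\mathbb C_I$ and acts on $T_I$ as the non-zero scalar $\pm\rho/|\operatorname{Im}q|$. Its determinant is therefore a positive multiple of (1). The last factor of (1) equals $-R'(t)/(2t)$, which gives the claims on simplicity and sign. Since $R(0)>0$ and $\deg R\le2r$, there are at most $2dr$ solutions.

For sharpness, take $b=i$ and $\phi(t)=(2r+1)\prod_{j=1}^r(t-2j)$. Then $R$ alternates in sign at $t=1,2,\dots,2r+1$, so it has $2r$ simple positive roots. ∎

## References

[ASS] H. Abo, A. Seigal and B. Sturmfels, *Eigenconfigurations of tensors*, arXiv:1505.05729.

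[CS] D. Cartwright and B. Sturmfels, *The number of eigenvalues of a tensor*, Linear Algebra Appl. 438 (2013), 942–952; arXiv:1004.4953.

[EN] S. Eilenberg and I. Niven, *The "fundamental theorem of algebra" for quaternions*, Bull. Amer. Math. Soc. 50 (1944), 246–248.

[K] K. Kozhasov, *On fully real eigenconfigurations of tensors*, SIAM J. Appl. Algebra Geom. 2 (2018), 339–347.

[L] R. Laniewski, *Radial reduction, spherical splitting and root counts for two-sided quaternionic polynomials*, arXiv:2610.33082 (2026).

[NR] J. Nie and K. Ranestad, *Algebraic degree of polynomial optimization*, SIAM J. Optim. 20 (2009), 485–502; arXiv:0802.1233.

[W] T. D. Wooley, *A note on simultaneous congruences*, J. Number Theory 58 (1996), 288–297.
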